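\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}\newcommand{\T}{\mathbb T}
\renewcommand{\O}{\mathcal O}\newcommand{\CL}{\mathcal L}\newcommand{\CM}{\mathcal M}
\newcommand{\CS}{\mathcal S}\newcommand{\CX}{\mathcal X}\newcommand{\CG}{\mathcal G}
\newcommand{\CR}{\mathcal R}\newcommand{\CA}{\mathcal A}
\newcommand{\uu}{\mathfrak u}\newcommand{\ee}{\mathfrak e}\newcommand{\nn}{\mathfrak n}\newcommand{\FF}{\mathfrak F}
\newcommand{\bb}{\mathbf b}\newcommand{\bc}{\mathbf c}\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}
\newcommand{\ve}{\varepsilon}\newcommand{\an}{\mathrm{an}}\newcommand{\rel}{\mathrm{rel}}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fitt}{Fitt}\DeclareMathOperator{\Ann}{Ann}\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Col}{Col}\DeclareMathOperator{\coker}{coker}
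\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}

\title[The structure of cyclotomic Selmer groups]{Modular symbols and the structure of cyclotomic Selmer groups for $\mathrm{GL}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The cyclotomic main conjecture computes the characteristic ideal of the Selmer group of an ordinary newform. We show that tame derivatives of the $p$-adic $L$-function compute the Selmer group itself, both as a module over the Iwasawa algebra and as a group of cohomology classes. They also generate all of its higher Fitting ideals, up to an explicit defect. The reduction at $p$ may be good or multiplicative.
\end{abstract}
\maketitle

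\section{Introduction}

Let $f\in S_k(\Gamma_0(N))$ be a newform that is ordinary at an odd prime $p$, with residual representation $\bar\rho$. Building on \cite{Kato} and \cite{SU}, Skinner \cite[Thm.~A]{Sk} proved the cyclotomic Iwasawa--Greenberg Main Conjecture for $f$ under three hypotheses:
\begin{itemize}
\item[(i)] $k\equiv2\pmod{p-1}$;
\item[(ii)] $\bar\rho$ is irreducible;
\item[(iii)] $\bar\rho$ is ramified at some prime other than $p$ that divides $N$ exactly.
\end{itemize}
The main conjecture computes one invariant of the Selmer group, its characteristic ideal. In this paper we compute the whole group from modular symbols. Our standing hypothesis is
\begin{itemize}
\item[(irr)] the restriction of $\bar\rho$ to $G_{\Q(\mu_p)}$ is absolutely irreducible.
\end{itemize}
It follows from (ii) and (iii), because the restriction is then semisimple and its image contains a nontrivial unipotent element. For $p\ge5$ it also follows from (i) and (ii), because the action of inertia at $p$ rules out $\bar\rho\cong\bar\rho\otimes\omega^{(p-1)/2}$, with $\omega$ the mod $p$ cyclotomic character.

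Our normalizations are those of \cite{Sk}. The coefficient field is a finite extension $L$ of $\Q_p$, with integers $\O$, uniformizer $\varpi$, and residue field $\kappa$. The representation $\rho$ of $f$ acts on an $\O$-lattice $T$ and has determinant $\epsilon^{k-1}$, where $\epsilon$ is the cyclotomic character. At $p$ it has an unramified quotient $T^-=T/T^+$ on which Frobenius acts by a unit $\alpha$. The case $\alpha=1$ is that of split multiplicative reduction, and then $\mathfrak L$ denotes the $\mathfrak L$-invariant of $f$.

Let $\Gamma=\Gal(\Q_\infty/\Q)$, with topological generator $\gamma$, let $\Lambda=\O[\![\Gamma]\!]$, and let $\Psi:G_\Q\to\Lambda^\times$ be the tautological character. Put
\[
\T=T\otimes\Lambda(\Psi^{-1}),\qquad \T^*=\Hom_\Lambda(\T,\Lambda(1)),\qquad \CM=\T\otimes_\Lambda\Lambda^\vee,
\]
where $\vee$ denotes the Pontryagin dual. We fix a basis of $T$ and a generator $\zeta=(\zeta_{p^m})$ of $\Z_p(1)$, so that $\T\otimes\T^*=\End(\T)=M_2(\Lambda)$.

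Greenberg's Selmer group $\Sel\subset H^1(\Q,\CM)$ consists of the classes that are unramified away from $p$ and vanish in $H^1(I_p,\CM^-)$. Those that already vanish in $H^1(\Q_p,\CM^-)$ form a subgroup $\CS$, which equals $\Sel$ unless $\alpha=1$. Let $\CX=\CS^\vee$. Put $\ee=\gamma-1$ if $\alpha=1$, and $\ee=1$ otherwise. The main conjecture says that the $p$-adic $L$-function $\CL_f$ generates the characteristic ideal $Ch_L(f)$ of $\Sel^\vee$.

For $n$ prime to $Np$, the modular symbols of $f$ define an $\O$-valued measure $\mu_n$ on $\Z_p^\times\times(\Z/n)^\times$; see Section \ref{Lfun}. We have $\CL_f=\int[a]_\Gamma\,d\mu_1$, where $[a]_\Gamma$ is the image of $a$ in $\Gamma$. For integers $j\ge1$ and $m\ge2j$, put
\[
\eta=\gamma^{p^{m-1}}-1,\qquad \uu=\uu_{j,m}=(\varpi^j,\eta)\subset\Lambda .
\]
A prime $\lambda$ of $\overline\Q$ above $\ell\nmid Np$, with arithmetic Frobenius $F_\lambda$, is \emph{$\uu$-split} if $\ell\equiv1\pmod{p^m}$ and $\rho(F_\lambda)\equiv1\pmod{\varpi^j}$. Define $\log_\lambda:(\Z/\ell)^\times\to\Z/p^m$ by $a^{(\ell-1)/p^m}\equiv\zeta_{p^m}^{\log_\lambda a}\pmod\lambda$. For $\uu$-split primes above distinct $\ell_1,\dots,\ell_r$, the \emph{tame derivative} is
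\[
D(\lambda_1,\dots,\lambda_r)=\int\log_{\lambda_1}(a)\cdots\log_{\lambda_r}(a)\,[a]_\Gamma\,d\mu_{\ell_1\cdots\ell_r}\in\Lambda/p^m .
\]

A \emph{bicocycle} with coefficients in a $\Lambda$-module $J$ is a continuous map $G_\Q\times G_\Q\to\T\otimes\T^*\otimes J$, unramified outside $Np$, that is a $1$-cocycle in each variable. The first variable acts on $\T$ and the second on $\T^*$. Let $H=\ker\rho\cap\ker\epsilon$. Restriction embeds $H^1(\Q,\CM)$ in $\Hom(H,\CM)$. We write $\adj$ for the adjugate of a matrix.

\begin{main}\label{A}
Let $p\ge3$, and let $f\in S_k(\Gamma_0(N))$ be an ordinary newform satisfying {\rm(irr)}.
\begin{itemize}
\item[\rm(a)] There is a bicocycle $\bb$ with coefficients in $\Lambda/(\CL_f)$ such that, for every $\uu$ and every $\uu$-split prime $\lambda$,
\begin{equation}\label{rec}
D(\lambda)\equiv\tr\bigl(\adj(F_\lambda-1\mid\T)\cdot\bb(F_\lambda,F_\lambda)\bigr)\pmod{\uu^2+\CL_f\uu}.
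\end{equation}
These congruences determine $\bb$ on $H\times H$.
\item[\rm(b)] Let $\CX^\an$ be the $\Lambda$-module spanned by the first rows of the matrix-valued functions $\bb(h,\cdot)$ on $H$, for $h\in H$. If $\alpha=1$, assume that $\mathfrak L\ne0$. Then there is an isomorphism of $\Lambda$-modules
\[
\CX\cong\CX^\an .
\]
Moreover, $\CS$ equals the subgroup $\CS^\an$ of $\Hom(H,\CM)$ generated by the maps $(1\otimes\phi)\bb(\cdot,h')$, for $h'\in H$ and $\phi\in\Hom_\Lambda(\T^*/\CL_f,\Lambda^\vee)$.
\item[\rm(c)] Let $\alpha=1$, with no assumption on $\mathfrak L$. For every $t\ge1$ there is a prime $q$ with the following property. The same construction over the maximal $p$-subextension of $\Q(\mu_q)$ gives a group $\CS_q^\an$ with $\Sel[p^t]=H^1(\Q,\CM)[p^t]\cap\CS_q^\an$.
\end{itemize}
\end{main}

Nothing is lost to pseudo-isomorphism here. There is no hypothesis on the weight, on $\mu$-invariants, or on Tamagawa numbers, and $p$ may be anomalous. The invariant $\mathfrak L$ is conjectured never to vanish.

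The construction of $\CX^\an$ uses the way in which $D(\lambda)$ depends on $F_\lambda$. The higher Fitting ideals can be read from the values of the derivatives alone. We will see that $D(\lambda_1,\dots,\lambda_r)\in\uu^r$. If $m\ge(r+1)j$, it therefore has well-defined coordinates in the free $\Lambda/\uu$-module $\uu^r/\uu^{r+1}$. Let $\Theta_i(\uu)$ be the ideal generated by $\uu$ and all these coordinates for $0\le r\le i$, and put
\[
\Theta_i=\bigcap_{j_0\ge1}\ \sum_{j\ge j_0,\ m\ge(i+2)j}\Theta_i(\uu_{j,m}).
\]
Thus $\Theta_0=(\CL_f)$.

In Lemma \ref{local} we define a $\Lambda$-module $Q$ of local origin. It is finite unless $\alpha=1$ and $\mathfrak L=0$. It vanishes if $\alpha\not\equiv1\pmod\varpi$ and the Tamagawa numbers of $T$ away from $p$ are trivial.

\begin{main}\label{B}
Let $f$ be as in Theorem \ref{A}. There is $d\in\Lambda$ with $(\CL_f)=d\cdot Ch_L(f)$, and for all $i\ge0$
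\[
d\,\ee\Ann(Q)^i\Fitt_i(\CX)\subset\Theta_i\subset d\,\ee\Fitt_i(\CX).
\]
For large $i$ we have $\Theta_i=d\,\ee\Fitt_0(Q)$. Consequently
\begin{equation}\label{refined}
\Theta_i=\ee\Fitt_i(\CX)\quad\text{for all }i\ge0
\end{equation}
if and only if the main conjecture holds for $f$ and $Q=0$. In particular, \eqref{refined} holds under {\rm(i)--(iii)} when $Q=0$.
\end{main}

The case $i=0$ of \eqref{refined} is the main conjecture. Whenever $Q$ is finite, the quotients $\gcd(\Theta_{i-1})/\gcd(\Theta_i)$ are the elementary divisors of $\CX$, whether or not $d$ is a unit.

We do not prove that $d$ is a unit in any new case, and the last assertion of Theorem \ref{B} rests on \cite{Sk}. For cases of the main conjecture without (iii) see \cite{BCS}, \cite{YZ}, and \cite[Thm.~C]{Xu}; the last of these assumes (irr), $p\ge5$, and $p\nmid N$. Our results do not cover forms for which (irr) fails.

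For elliptic curves the theorems take the following form.

\begin{main}\label{C}
Let $E/\Q$ have good ordinary or multiplicative reduction at $p\ge3$, and let $E[p]$ be irreducible. If $p=3$, assume {\rm(irr)}. Then
\[
\CX=\Sel_{p^\infty}(E/\Q_\infty)^\vee\cong\CX^\an .
\]
If {\rm(iii)} holds, then $\Theta_i$ has finite index in $\ee\Fitt_i(\CX)$ for every $i$. In that case the two ideals are equal for all $i$ exactly when both of the following hold:
\begin{itemize}
\item[\rm(a)] $p\nmid c_v(E)$ for all $v\ne p$;
\item[\rm(b)] either $a_p\not\equiv1\pmod p$, or $E$ has split multiplicative reduction at $p$ and its Tate period satisfies $\ord_p(\log_pq_E)=1$.
\end{itemize}
\end{main}

The idea that tame derivatives of $L$-values see the structure of Selmer groups goes back to Kolyvagin, and was developed by Kurihara and by Mazur and Rubin \cite{MR}. Kurihara computed higher Fitting ideals of Iwasawa modules of class groups \cite{Ku1}. He also determined Selmer groups of elliptic curves over $\Q$ from modular symbols \cite{Ku2,Ku3}, and Kim \cite{Kim,KP} extended this considerably; see also \cite{KS0}. Over $\Lambda$, the closest results known to us are those of Ohshita \cite{Oh} and Angurel \cite{An}. They use Euler or Kolyvagin systems to determine Selmer modules up to pseudo-isomorphism, and so their Fitting ideals up to finite index. Theorem \ref{A} gives the isomorphism class, and Theorem \ref{B} gives the ideals exactly when $Q=0$. The factor $\Fitt_0(Q)$ is a $\Lambda$-adic form of the Tamagawa defect studied in \cite{Bu,Kim,CS}.

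The proof runs as follows. We show that the $p$-adic $L$-function over an abelian $p$-extension is an integral multiple of the determinant of a Selmer complex. Equivariant divisibilities of this kind were proved under stronger hypotheses in \cite{Ku3} and \cite{Kat}. Our treatment of the prime $(\varpi)$ is an equivariant version of the method of generic tame deformations in \cite{Xu}, where it is credited to Fan and Wan and to a manuscript released by OpenAI.

The Selmer complex is given by a square matrix, as in \cite{MR2} and \cite{Ku3}. Allowing ramification at $\lambda$ borders this matrix by two rows and two columns, which are the values at $F_\lambda$ of two universal cocycles. Differentiating the bordered determinant gives \eqref{rec}. Its right side is a relative of the Mazur--Tate height \cite{MT}, and the inclusion $D(\lambda)\in\uu$ is a relative of the extra zeros found by Ota \cite{Ota}.

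The main difficulty is self-duality. For $k=2$ the two cocycles are identified modulo $\gamma-1$, and the usual Kolyvagin primes see only a symmetric part of their product. At a $\uu$-split prime the derivative has two coordinates, one along $\varpi^j$ and one along $\eta$. The second supplies the missing alternating part. Lemma \ref{polar} shows that together they determine $\bb$ on $H\times H$.

\section{Preparing the ingredients}

We assume (irr) from now on. The letter $n$ denotes a squarefree product of primes $\ell\nmid N$ with $\ell\equiv1\pmod p$. Let $G_\ell$ be the maximal $p$-quotient of $(\Z/\ell)^\times$, let $N_\ell$ be the sum of its elements, and put $G_n=\prod_{\ell\mid n}G_\ell$ and $R_n=\Lambda[G_n]$. Write $[a]$ for the image in $\Gamma\times G_n$ of $a\in\Z_p^\times\times(\Z/n)^\times$, and $[p]$ for the image of $p$ in $G_n$.

Let $\Psi_n:G_\Q\to\Gamma\times G_n$ be the natural map. Define $\T_n$, $\T_n^*$, $\CM_n$ as before, with $(R_n,\Psi_n)$ in place of $(\Lambda,\Psi)$. Let $\CG_n$ be the Galois group of the maximal extension of $\Q$ unramified outside $Npn\infty$. Bicocycles of level $n$ are defined on $\CG_n\times\CG_n$ using $\T_n$ and $\T_n^*$.

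\subsection{The Galois image}

Put $H_n'=\ker\epsilon\cap\ker\Psi_n$ and $H_n=H_n'\cap\ker\rho$. The inertia groups at the primes dividing $n$ lie in $H$ and generate $G_n$. Hence $\rho(H_n')=\rho(H_1')\subset\mathrm{SL}_2(\O)$.

For $\uu=\uu_{j,m}$, let $G(\uu)$ be the open subgroup of those $\sigma$ that are trivial in $G_n$ and satisfy $\rho(\sigma)\equiv1\pmod{\varpi^j}$ and $\epsilon(\sigma)\equiv1\pmod{p^m}$. It acts trivially on $\T_n/\uu$ and on $\T_n^*/\uu$. Write $Z(\sigma)$ for the endomorphism $\sigma-1$ of $\T_n$.

\begin{lem}\label{image}\hfill
\begin{itemize}
\item[\rm(a)] The group $\rho(H_n')$ spans $\End_\O(T)$, is infinite, and contains $-1$.
\item[\rm(b)] For a finitely generated or discrete $R_n$-module $J$, restriction to $H_n$ is injective on $H^1(\Q,\T_n\otimes J)$ and on $H^1(\Q,\T_n^*\otimes J)$.
\item[\rm(c)] For infinitely many $j$, and for all $m$ large in terms of $j$, there are $\sigma_0,\sigma_1\in G(\uu)$ and $\Xi\in\End_\O(T)$ with
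\[
Z(\sigma_0)\equiv-\eta\pmod{\uu^2},\qquad Z(\sigma_1)=\varpi^j\Xi,
\]
where $\Xi\not\equiv0\pmod\varpi$ and $\tr\Xi\equiv0\pmod{\varpi^j}$.
\end{itemize}
\end{lem}

\begin{proof}
Since $p$ is odd, (irr) and Clifford's theorem show that $\bar\rho(H_1')$ is absolutely irreducible. So $\rho(H_1')$ spans $\End(T)$, by Burnside's theorem and Nakayama's lemma. A subgroup of $\mathrm{SL}_2(\kappa)$ of odd order is reducible over $\bar\kappa$, by Dickson's classification. Hence $\rho(H_1')$ contains an element of order two, which must be $-1$. If $\rho(H_1')$ were finite, an open subgroup of $G_\Q$ would centralize it and so act by scalars. This is impossible, as $I_p$ acts on $T^+$ and $T^-$ by $\epsilon^{k-1}$ and $1$. This proves (a).

An element of $H_n'$ with image $-1$ is central in $G_\Q/H_n$ and acts by $-1$ on both modules in (b). So the cohomology of $G_\Q/H_n$ vanishes, and (b) follows.

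By (a) there are $\sigma_1\in H_n'$ with $\rho(\sigma_1)\ne1$ arbitrarily close to $1$. Write $\rho(\sigma_1)=1+\varpi^j\Xi$ with $\Xi\not\equiv0\pmod\varpi$. The condition on the trace follows from $\det\rho(\sigma_1)=1$. Finally choose $\sigma$ generating a pro-$p$ group, with $\Psi_n(\sigma)=\gamma$. Then $\sigma_0=\sigma^{p^{m-1}}$ has the required property as soon as $\rho(\sigma_0)\equiv1\pmod{\varpi^{2j}}$.
\end{proof}

We call the ideals $\uu$ in (c) \emph{good}.

\begin{lem}\label{polar}
Let $\uu$ be good, and let $\bc$ be a bicocycle of level $n$ with coefficients in an $R_n/\uu$-module. Suppose that $\tr\bc(\sigma,\sigma)=0$ for all $\sigma\in H_n\sigma_0$, and that $\tr(\Xi\,\bc(\sigma,\sigma))=0$ for all $\sigma\in H_n\sigma_1$. Then $\bc$ vanishes on $H_n\times H_n$.
\end{lem}

\begin{proof}
The map $\bc$ is biadditive on $G(\uu)\times G(\uu)$. Taking second differences gives, for $h,h'\in H_n$,
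\[
\tr\bigl(\bc(h,h')+\bc(h',h)\bigr)=0,\qquad \tr\bigl(\Xi\,\bc(h,h')+\Xi\,\bc(h',h)\bigr)=0 .
\]
For $g\in H_n'$ we have $\rho(g)^{-1}=\adj\rho(g)$, and therefore
\begin{equation}\label{equiv}
\bc(ghg^{-1},h')=\rho(g)\,\bc(h,h'),\qquad \bc(h',ghg^{-1})=\bc(h',h)\adj\rho(g).
\end{equation}
The adjugate is linear on $2\times2$ matrices. So the first identity and Lemma \ref{image}(a) give
\[
\tr(P\,\bc(h,h'))+\tr(\adj(P)\,\bc(h',h))=0\quad\text{for all }P\in\End(T).
\]
Take $P=\Xi$, for which $\adj\Xi\equiv-\Xi\pmod\uu$, and add the second identity. As $p$ is odd, we get $\tr(\Xi\,\bc(h,h'))=0$. By \eqref{equiv}, it follows that $\tr(P'\Xi P\,\bc(h,h'))=0$ for all $P,P'\in\End(T)$. The matrices $P'\Xi P$ span $\End(T)$, because $\Xi\not\equiv0\pmod\varpi$.
\end{proof}

\subsection{Equivariant $p$-adic $L$-functions}\label{Lfun}

For $x\in\Q$ put
\[
\{x\}=\frac1{2\Omega_f^+}\Bigl(\int_x^{i\infty}f(z)\,dz+\int_{-x}^{i\infty}f(z)\,dz\Bigr),
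\]
where $\Omega_f^+$ is the canonical period of \cite[\S3.3.3]{SU}. Since $\bar\rho$ is irreducible, $\{x\}\in\O$. Let $\beta=p^{k-2}/\alpha$ if $p\nmid N$, and $\beta=0$ otherwise. As in \cite{MTT}, the measure $\mu_n$ gives the class of $a$ modulo $np^t$, for $t\ge1$, the mass
\[
\alpha^{-t}\bigl(\{a/np^t\}-\beta\{a/np^{t-1}\}\bigr).
\]
Let $\vartheta_n=\int[a]\,d\mu_n\in R_n$. By the Hecke relations, the image of $\vartheta_{n\ell}$ in $R_n$ is $P_\ell'\vartheta_n$, where $P_\ell'=a_\ell-[\ell]-\ell^{k-2}[\ell]^{-1}$. Modulo $\ell-1$, this factor is congruent to
\begin{equation}\label{euler}
P_\ell=\ell^{-1}a_\ell-[\ell]-\ell^{k-3}[\ell]^{-1}=-\ell^{-2}[\ell]\det(F_\lambda-\ell\mid\T_n).
\end{equation}
Following \cite[\S2.1]{Ku3}, we put
\[
\CL_n=\sum_{n_0\mid n}\vartheta_{n_0}\prod_{\ell\mid n/n_0}\frac{P_\ell-P_\ell'}{\#G_\ell}\,N_\ell\in R_n,
\]
where $P_\ell$ and $P_\ell'$ are taken in $R_{n_0}$. Then $\CL_1=\CL_f$, and the image of $\CL_{n\ell}$ in $R_n$ is $P_\ell\CL_n$. A character $\chi$ of $G_n$ of conductor $n_\chi$ sends $\CL_n$ to $\chi(\vartheta_{n_\chi}\prod_{\ell\mid n/n_\chi}P_\ell)$.

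Let $n'=n\ell_1\cdots\ell_r$ with all $\ell_i\equiv1\pmod{p^m}$, and let $\lambda_i\mid\ell_i$. Sending $g\in G_{\ell_i}$ to $1+\log_{\lambda_i}(g)\ve_i$ defines a ring homomorphism
\begin{equation}\label{dual}
R_{n'}\to(R_n/p^m)[\ve_1,\dots,\ve_r]/(\ve_1^2,\dots,\ve_r^2).
\end{equation}
It kills each $N_{\ell_i}$, since $p$ is odd. Let $D_n(\lambda_1,\dots,\lambda_r)$ be the coefficient of $\ve_1\cdots\ve_r$ in the image of $\CL_{n'}$. For $n=1$ this is the derivative $D$ of the introduction.

\subsection{Selmer complexes}

For $v\mid Np$, let $\CR_v$ be the completed group ring over $\O$ of the maximal torsion-free abelian pro-$p$ quotient of $G_{\Q_v}$. Let $\T_{(v)}$ be the twist of $T\otimes\CR_v$ by the inverse of the tautological character. Each $R_n$ is an $\CR_v$-algebra, and $\T_n=\T_{(v)}\otimes R_n$ as a $G_{\Q_v}$-module. We define morphisms $R\Gamma(\Q_v,\T_{(v)})\to\mathcal D_v$ as follows.

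For $v\ne p$ we take the natural map to
\[
\mathcal D_v=R\Gamma\bigl(\F_v,(H^1(I_v,T)/\mathrm{torsion})\otimes\CR_v\bigr)[-1].
\]
This is a complex of free modules of equal rank in degrees $1$ and $2$.

For $v=p$, the cohomology of $\T^-_{(p)}$ is concentrated in degree $1$. Indeed $H^0=0$, and $H^2=0$ because $\omega$ is ramified. The Coleman map is an injection
\[
\Col:H^1(\Q_p,\T^-_{(p)})\to\CR_p\quad\text{with image}\quad\mathfrak a=(\gamma-1,[p]-\alpha);
\]
see \cite[Thm.~8.2.3]{KLZ}. Here $[p]$ denotes the Frobenius that is trivial in $\Gamma$. We take $\mathcal D_p=\CR_p[-1]$, with the map induced by $\T_{(p)}\to\T^-_{(p)}$ and $\Col$. We represent $R\Gamma(\Q_p,\T^-_{(p)})$ by the Koszul resolution $[\CR_p\to\CR_p^2]$ of $\mathfrak a$.

Let $U_v$ be the fibre of the map to $\mathcal D_v$. We represent it once and for all by a bounded complex of finite free $\CR_v$-modules with a map to the local cochains. Let $C_n$ be the Selmer complex \cite{Nek} of $\T_n$ over $\CG_n$ with these local conditions, and with no condition at the primes $\ell\mid n$. For the latter primes put $U_\ell=R\Gamma(\Q_\ell,\T_n)$. Let $C_n^\rel$ be obtained by also dropping the condition at $p$. These complexes are perfect and commute with derived base change.

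\begin{lem}\label{matrix}
The complex $C_n^\rel$ is represented by a matrix $M_n:R_n^s\to R_n^{s-1}$, placed in degrees $1$ and $2$. The complex $C_n$ is represented by the square matrix $B_n$ obtained by appending a last row representing $\Col$. For every finitely generated or discrete $R_n$-module $J$, the map $\ker(M_n\mid J^s)\to H^1(\CG_n,\T_n\otimes J)$ is injective.
\end{lem}

\begin{proof}
Put $\bar T=T/\varpi$. Irreducibility gives $H^0(C_n^\rel\otimes\kappa)=0$. By global duality it also shows that $H^2(\CG_n,\bar T)$ maps onto $\bigoplus_vH^2(\Q_v,\bar T)$, and hence onto $\bigoplus_{v\ne p}H^2(\mathcal D_v\otimes\kappa)$. So $C_n^\rel\otimes\kappa$ has cohomology only in degrees $1$ and $2$. The ranks differ by one, by the Euler characteristic formula and the oddness of $\rho$. The complex $C_n$ is the fibre of $C_n^\rel\to R_n[-1]$, which gives the second assertion. The last assertion holds because the $\mathcal D_v$ lie in degrees at least $1$.
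\end{proof}

We choose the last row so that it factors through the Koszul resolution above. Put
\[
\widetilde X_n=\coker M_n^t,\qquad X_n=\coker B_n^t,\qquad Y_n=\coker B_n=H^2(C_n).
\]
Elements of $\widetilde X_n$ and $X_n$ are classes of row vectors, and elements of $Y_n$ are classes of column vectors. Let $Y_n^\circ\subset Y_n$ be the image of the compactly supported cohomology $H^2_c(\CG_n,\T_n)$. Irreducibility gives $H^3_c(\CG_n,\T_n)=0$, so
\begin{equation}\label{defect}
Y_n/Y_n^\circ=\bigoplus_{v\mid Npn}H^2(U_v),
\end{equation}
with the $U_v$ taken over $R_n$.

For $v\mid N$ with $v\ne p$, the summand is the finite module $H^1(\F_v,H^1(I_v,T)_{\rm tors}\otimes R_n)$. For $v=p$ there is an exact sequence
\begin{equation}\label{atp}
\ker\bigl(\Col\mid H^1(\Q_p,\T_n^-)\bigr)\to H^2(\Q_p,\T_n^+)\to H^2(U_p)\to R_n/\mathfrak aR_n\to0 .
\end{equation}
By local duality, $H^2(\Q_p,\T_n^+)$ is a quotient of $\O[G_n]/(\alpha[p]-1)$. All the summands in \eqref{defect} are finitely generated over $\O$; for $v\mid n$ this holds because $[v]_\Gamma$ has infinite order.

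For $n=1$ we drop the subscript, and we let $\mathcal Y\subset\Lambda^s$ be the inverse image of $Y^\circ$. If $\alpha=1$, let $c_T\in H^1(\Q_p,\O(1))$ be the class of the extension $T$. Then $\mathfrak L=\log_p(c_T)/\ord_p(c_T)$; see \cite[\S2.2]{Sk}.

\begin{lem}\label{local}
The last row of $B$ and the last coordinates of the vectors in $\mathcal Y$ are divisible by $\ee$. Let $B^\flat$ and $\mathcal Y^\flat$ be obtained by dividing them by $\ee$, and put $Q=\Lambda^s/\mathcal Y^\flat$.
\begin{itemize}
\item[\rm(a)] We have $X=\Sel^\vee$ and $\coker(B^\flat)^t=\CX$.
\item[\rm(b)] The module $Q$ is finite unless $\alpha=1$ and $\mathfrak L=0$.
\item[\rm(c)] It vanishes if and only if the Tamagawa numbers $c_v(T)$ are $1$ for all $v\ne p$, and either $\alpha\not\equiv1\pmod\varpi$, or $\alpha=1$ and $p^{-1}\log_p(c_T)\in\O^\times$.
\end{itemize}
\end{lem}

\begin{proof}
The last row of $B$ has entries in $\mathfrak a\Lambda=(\gamma-1,\alpha-1)\subset(\ee)$. The map $Y\to\Lambda/\mathfrak a\Lambda$ given by \eqref{defect} and \eqref{atp} is the last coordinate, and it kills $Y^\circ$. This proves the divisibility. It also identifies $Q$ with the kernel of $Y/Y^\circ\to\Lambda/(\ee)$.

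For $v\ne p$ we have $H^1(I_v,\CM)=H^1(I_v,T)\otimes\Lambda^\vee$. As $\Lambda^\vee$ is divisible, $H^1(\mathcal D_v\otimes\Lambda^\vee)=H^1(I_v,\CM)^{G_{\Q_v}}$. At $p$ we have $H^1(\Q_p,\CM^-)=H^1(\Q_p,\T^-)\otimes\Lambda^\vee$. The map $\ee^{-1}\Col$ on $H^1(\Q_p,\T^-)$ has torsion kernel and finite cokernel, so it identifies $H^1(\Q_p,\CM^-)$ with $\Lambda^\vee$. Thus $\CS$ is the kernel of $B^\flat$ on $(\Lambda^\vee)^s$.

The unramified subgroup of $H^1(\Q_p,\CM^-)$ is $(L/\O)/(\alpha-1)$, with trivial action of $\Gamma$. It is therefore the kernel of $\ee$ on $\Lambda^\vee$. Thus $\Sel$ is the kernel of $B$, and (a) follows by duality.

The summand of $Q$ at $v\ne p$ vanishes exactly when Frobenius has no nonzero fixed vector on $H^1(I_v,T)_{\rm tors}$, that is, when $c_v(T)=1$. If $\alpha\ne1$, then \eqref{atp} shows that the summand at $p$ is an extension of $\O/(\alpha-1)$ by a quotient of $\O/(\alpha-1)$.

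If $\alpha=1$, the summand at $p$ is the cokernel of the first map in \eqref{atp}. The source of that map is generated by the cocycle $(\Psi^{-1}-1)/(\gamma-1)$, whose reduction modulo $\gamma-1$ is a unit multiple of $p^{-1}\log_p\epsilon$. The target is $H^2(\Q_p,\O(1))=\O$, and the map is cup product with $c_T$. So the cokernel is $\O/(p^{-1}\log_pc_T)$. This proves (b) and (c).
\end{proof}

We now define the two universal cocycles. The tautological element of $\ker(M_n\mid\widetilde X_n^s)$ gives a class in $H^1(\CG_n,\T_n\otimes\widetilde X_n)$; let $\bx$ be a cocycle representing it. Pushing $\bx$ forward along elements of $\Hom(\widetilde X_n,J)=\ker(M_n\mid J^s)$ gives the injection of Lemma \ref{matrix}.

Since $H_c^3=0$, global duality gives an isomorphism
\[
\Hom_{R_n}(H^2_c(\CG_n,\T_n),J)=H^1(\CG_n,\T_n^*\otimes J),
\]
functorial in the finitely generated module $J$. Let $\by$ be a cocycle with values in $\T_n^*\otimes Y_n^\circ$ that corresponds to the projection $H_c^2\to Y_n^\circ$.

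\begin{lem}\label{span}
The set $\bx(H_n)$ spans $\T_n\otimes\widetilde X_n$, and the set $\by(H_n)$ spans $\T_n^*\otimes Y_n^\circ$.
\end{lem}

\begin{proof}
The span of $\bx(H_n)$ is Galois stable. By Lemma \ref{image}(a) it has the form $\T_n\otimes X'$ for a submodule $X'$. If $X'\ne\widetilde X_n$, a surjection $\widetilde X_n/X'\to\kappa$ gives a nonzero class that vanishes on $H_n$. This contradicts Lemma \ref{image}(b). The same argument applies to $\by$.
\end{proof}

\subsection{Adding primes}

Let $n'=n\ell_1\cdots\ell_r$ with all $\ell_i\equiv1\pmod{p^m}$, and let $I$ be the kernel of $R_{n'}\to R_n$. Choose $\lambda_i\mid\ell_i$, with Frobenius $F_i$. Let $\tau_i$ be the generator of the pro-$p$ tame inertia at $\lambda_i$ that corresponds to $\zeta$. Its image in $G_{\ell_i}$ has logarithm $1$. It acts on $\T_{n'}$ by a scalar $1+t_i$, and the $t_i$ generate $I$. Put
\[
\nu_i=\sum_{a=0}^{\ell_i-1}(1+t_i)^a=1+\frac{\ell_i-1}{\#G_{\ell_i}}N_{\ell_i}.
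\]

\begin{lem}\label{border}
Given $B_n$, one can choose $B_{n'}$, up to the order of its rows, as an endomorphism of $R_{n'}^s\oplus\T_{n'}^{\,r}$ of the following form.
\begin{itemize}
\item[\rm(a)] Its first $s$ rows are congruent modulo $I$ to $(B_n,y_1,\dots,y_r)$, with $y_i:\T_n\to R_n^s$. The $s$-th row represents $\Col$.
\item[\rm(b)] Its $i$-th remaining pair of rows is $(F_i-\nu_i)\,\mathrm{pr}_i-t_i\varphi_i$. Here $\mathrm{pr}_i$ is the projection to the $i$-th copy of $\T_{n'}$, and $\varphi_i\equiv(x_i,*,\dots,*)\pmod I$ with $x_i:R_n^s\to\T_n$.
\item[\rm(c)] Modulo the ideal generated by $p^m$ and the entries of $Z(F_i)$, the class of $x_i$ in $\T_n\otimes\widetilde X_n$ is $\bx(F_i)$, and the class of $y_i$ in $\T_n^*\otimes Y_n$ is $\pm\by(F_i)$. The sign depends only on conventions.
\end{itemize}
In particular, $\det B_{n'}\equiv\det B_n\prod_i\det(F_i-\ell_i)\pmod I$.
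\end{lem}

\begin{proof}
The relation $F_i\tau_iF_i^{-1}=\tau_i^{\ell_i}$ shows that $R\Gamma(\Q_{\ell_i},\T_{n'})$ is represented by $K_i=[\T_{n'}\to\T_{n'}^2\to\T_{n'}]$, with differentials
\[
w\mapsto((F_i-1)w,\ t_iw),\qquad(a,b)\mapsto(F_i-\nu_i)b-t_ia .
\]
The coordinates $a$ and $b$ are the values of a cocycle at $F_i$ and $\tau_i$. Modulo $I$, the complex $K_i$ is the direct sum of an unramified part $K_i^f$ and a singular part $K_i^s$. The first lies in degrees $0,1$ and has differential $F_i-1$. The second lies in degrees $1,2$ and has differential $F_i-\ell_i$.

The localization triangle
\[
C_n^\rel\to C_{n'}^\rel\otimes^{\mathbf L}R_n\to\bigoplus_iK_i^s
\]
gives a block triangular model of the middle term, with diagonal blocks $M_n$ and $F_i-\ell_i$. This model lifts to a free model $\mathcal P$ of $C_{n'}^\rel$, because over a local ring a finite free complex is the sum of a minimal one and a split acyclic one.

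Represent restriction at $\ell_i$ by a chain map $\mathcal P\to K_i$, with components $(\varphi_i,\psi_i)$ in degree $1$ and $\pi_i$ in degree $2$. Modulo $I$, the pair $(\psi_i,\pi_i)$ is homotopic to the projection onto $K_i^s$. After lifting the homotopy we may assume that they agree modulo $I$. After changes of basis congruent to $1$ modulo $I$ they agree exactly. The identity expressing that $\mathcal P\to K_i$ is a chain map is then (b).

Modulo $I$, a row representing $\Col$ on $\mathcal P$ restricts on $R_n^s$ to the last row of $B_n$ plus a combination of the rows of $M_n$. Subtracting a lift of that combination gives (a).

The map $x_i$ is the degree one component of $C_n^\rel\to K_i^f$. So it evaluates cocycles at $F_i$, which is the first half of (c). Modulo the ideal in (c), the map $y_i$ induces the connecting map $H^1(K_i^s)\to H^2(C_n)$. This factors through the connecting map to $H_c^2$ in the compactly supported localization triangle. Under global duality the latter is adjoint to restriction to $H^1(K_i^f)$ for $\T_n^*$. Finally, the local pairing of a singular class with value $b$ at $\tau_i$ and an unramified class with value $y$ at $F_i$ is $\pm y(b)$, by our choice of $\tau_i$. This proves the second half.
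\end{proof}

\subsection{An equivariant divisibility}

Let $A=\Lambda_{(\varpi)}$, and let $e_s$ be the basis vector that corresponds to the row $\Col$ of $B_n$.

\begin{prop}[Kato]\label{kato}\hfill
\begin{itemize}
\item[\rm(a)] There is an integer $e\ge0$ such that, for every $n$, the equation $B_nz=\varpi^e\CL_ne_s$ has a solution $z\in A[G_n]^s$.
\item[\rm(b)] The element $\CL_n$ is not a zero divisor, and it lies in $\det(B_n)R_n[1/p]$.
\end{itemize}
\end{prop}

\begin{proof}
We explain how this is contained in \cite{Kato}; compare \cite{Kat} for elliptic curves. Take the zeta elements of \cite[(8.1.3)]{Kato} of conductors $np^t$ that are attached to the critical point $k-1$. They depend on auxiliary integers $c_1,c_2>1$, which we take congruent to $1$ modulo $N$ and prime to $6pn$. They also depend on a modular symbol indexed by an element of $\mathrm{SL}_2(\Z)$. By \cite[Thm.~13.6]{Kato} we can fix this symbol so that its plus part is nonzero.

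The zeta elements are norm compatible in $t$ \cite[Prop.~8.12]{Kato}, and their coefficients lie in a lattice independent of $n$. After a Tate twist and multiplication by a fixed power of $\varpi$, they define $z_n\in H^1(\CG_n,\T_n)$.

Let $\psi=\chi\epsilon^{k-2}$ be a character of $\Gamma\times G_n$, where $\chi=\chi_p\chi'$ and $\chi_p$, $\chi'$ are Dirichlet characters of conductors $p^t>p$ and $n_\chi$. The explicit reciprocity law \cite[Thms.~6.6, 9.7]{Kato} and the interpolation property of $\Col$ \cite[Thm.~8.2.3]{KLZ} give
\[
\psi(\Col z_n)\doteq\psi(E_n)\,\frac{\alpha^{-t}p^{t(k-1)}\chi'(p)^t}{g(\bar\chi_p)\,g_n(\bar\chi')}\,L^{(n)}(f,\bar\chi,k-1).
\]
Here $\doteq$ means equality up to a nonzero constant independent of $n$ and $\psi$. We have rescaled $\Col$ by a unit so as to use the normal basis given by a primitive $n$-th root of unity. The symbols $g$ and $g_n$ denote the primitive Gauss sum and the Gauss sum modulo $n$, and $L^{(n)}$ omits the Euler factors at $n$.

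The element $E_n\in R_n$ is the product of the Euler factors at the primes $v\mid N$, $v\ne p$, and of two factors of the form $c_i^2-(\text{unit of }\O)[c_i]^{\pm1}$. Its image in $\kappa[\![\Gamma]\!]$ is nonzero, so it is a unit of $A[G_n]$.

On the other hand, \cite{MTT} gives
\[
\psi(\vartheta_{n_\chi})\doteq\alpha^{-t}(n_\chi p^t)^{k-1}L(f,\bar\chi,k-1)/g(\bar\chi).
\]
We have $g(\bar\chi)=\bar\chi_p(n_\chi)\bar\chi'(p)^tg(\bar\chi_p)g(\bar\chi')$ and $g_n(\bar\chi')=g(\bar\chi')\prod_{\ell\mid n/n_\chi}(-\bar\chi'(\ell))$. Hence
\[
n_\chi\,\psi([n]_\Gamma\Col z_n)\doteq\psi(E_n\CL_n).
\]
The factor $n_\chi$ is the value of $\psi$ on the unit $\prod_{\ell\mid n}(\ell-\frac{\ell-1}{\#G_\ell}N_\ell)$. Since $\mathcal D_v\otimes A$ is acyclic for $v\ne p$, this proves (a).

For (b), fix a character $\chi$ of $G_n$ and work over $\Lambda_\chi=\Lambda[\chi][1/p]$. The element $\chi(\vartheta_{n_\chi})$ is nonzero, by \cite{Ro} if $k=2$ and by the Euler product if $k\ge4$. Let $C_\chi$ be obtained from $C_n\otimes\Lambda_\chi$ by imposing the unramified condition at the primes dividing $n$. Up to a unit, this divides the determinant by $\prod_{\ell\mid n/n_\chi}\chi(P_\ell)$. So we must show that $\det C_\chi$ divides $\chi(\vartheta_{n_\chi})$.

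There is an exact sequence
\[
0\to H^1(C_\chi)\to\mathbf H^1\xrightarrow{\Col}\Lambda_\chi\to H^2(C_\chi)\to\mathbf H^2\to0,
\]
in which the $\mathbf H^i$ are Kato's Iwasawa cohomology groups for the twist of $f$. By \cite[Thms.~12.4, 12.5]{Kato}, $\mathbf H^1$ is free of rank one and $\mathbf H^2$ is torsion. The same theorems show that the zeta submodule $\mathbf Z\subset\mathbf H^1$ satisfies
\[
\mathrm{char}(\mathbf H^2)\mid\mathrm{char}(\mathbf H^1/\mathbf Z)\,\mathrm{char}(\mathbf H^2_{\rm loc}).
\]
The computation above shows that $\chi(\vartheta_{n_\chi})$ generates $\Col(\mathbf Z)$.

The local term $\mathbf H^2_{\rm loc}$ is a quotient of $L(\chi)/(\alpha\chi(p)-1)$. Either $\alpha=\pm1$ or $\alpha$ has complex absolute value $p^{(k-1)/2}$, so this vanishes unless $\alpha=\chi(p)=1$. In that case $\mathbf H^2_{\rm loc}$ is dual to $H^0(\Q_p,T\otimes L(\chi))$, which is zero because the extension $T\otimes L$ is not split. This proves (b).
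\end{proof}

\begin{prop}\label{div}
We have $\CL_n=d_n\det B_n$ for a unique $d_n\in R_n$.
\end{prop}

\begin{proof}
Put $\CA=A[G_n]$. Since $R_n=\CA\cap R_n[1/p]$, it suffices by Proposition \ref{kato}(b) to show that $\CL_n\in\det(B_n)\CA$. We will add primes that deform $B_n$ into a generic matrix, and then apply Proposition \ref{kato}(a).

Let $\Omega=\kappa[\![\Gamma]\!]$. Its fraction field $\mathbf k$ is the residue field of $\CA$. Identify $\widetilde X_n\otimes Y_n$ with the module of $s\times s$ matrices modulo those of the form $PM_n+B_nP'$. Let $W$ be its base change to $\Omega$, modulo torsion.

We first claim that the elements $\tr(\bx(h)\otimes\by(h))$, for $h\in H_n$, span $W\otimes\mathbf k$. The representations $V=\T_n\otimes\mathbf k$ and $V^*=\T_n^*\otimes\mathbf k$ are irreducible, and their determinants differ. Also $Y_n^\circ\otimes\mathbf k=Y_n\otimes\mathbf k$, by \eqref{defect}. The span of the pairs $(\bx(h),\by(h))$ is a Galois submodule of $(V\otimes\widetilde X_n)\oplus(V^*\otimes Y_n)$. By Lemma \ref{span} it surjects onto both summands, so it is the whole sum.

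By polarization, the span of our elements contains $\tr(x\otimes y'+x'\otimes y)$ for all $(x,y)$ and $(x',y')$ in this sum. Taking $y=0$ and $x'=0$ proves the claim. Choose $h_1,\dots,h_r$ that give a basis.

Fix $m\ge2$. By Chebotarev's theorem, choose primes $\lambda_i$ above distinct $\ell_i\equiv1\pmod{p^m}$ whose Frobenius elements $F_i$ are close to the $h_i$. Then $F_i$ acts on $\T_n\otimes\Omega$ by a scalar $1+u_i$, where $u_i=[\ell_i]_\Gamma^{-1}-1$ is nonzero and as small as we please. If the $F_i$ are close enough, any elements of $W$ congruent to $\pm\tr(\bx(F_i)\otimes\by(F_i))$ modulo $u_i$ still form a basis of $W\otimes\mathbf k$.

Apply Lemma \ref{border} with $n'=n\ell_1\cdots\ell_r$. Introduce further variables $t_{r+1},\dots,t_{s^2}$, and let $\nn=(\varpi,t_1,\dots,t_{s^2})$ in the power series ring $\CA[\![t]\!]$. As a polynomial in $t_i$, the element $N_{\ell_i}$ lies in $(p,t_i)^m$. So there is a homomorphism $A[G_{n'}]\to\CA[\![t]\!]/\nn^m$, and it sends $\nu_i$ to $1$.

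The lower right block of $B_{n'}$ reduces to $\mathrm{diag}(u_i)$ over $\mathbf k$, so it is invertible over $A[G_{n'}]$. Modulo $\nn^m$, its Schur complement is the reduction of a matrix
\[
\mathbf B=B_n+\sum_{i\le r}t_i\bigl(B^{(i)}+y_iZ(F_i)^{-1}x_i\bigr)+O(t^2),\qquad B^{(i)}\in M_s(R_n).
\]
In $W\otimes\mathbf k$, the coefficient of $t_i$ is $u_i^{-1}(u_iB^{(i)}+y_ix_i)$. These coefficients form a basis, by Lemma \ref{border}(c).

Multiply $\mathbf B$ on the left by $1+\sum_{i>r}t_i(P_i\mid0)$ and on the right by $1+\sum_{i>r}t_iP_i'$. This adds the linear terms $t_i(P_iM_n+B_nP_i')$. For suitable $P_i$ and $P_i'$, the $s^2$ linear coefficients then form a basis of $M_s(\CA)$. The new matrix is therefore $B_n+\mathbf W$, where the entries of $\mathbf W$ are formal coordinates on $\CA[\![t]\!]$.

Let $\theta\in\CA[\![t]\!]$ lift the image of $\CL_{n'}$, and put $\mathcal N=\coker(B_n+\mathbf W)$. The left factor above fixes $e_s$. So Proposition \ref{kato}(a) for $n'$ gives
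\[
\varpi^e\theta e_s\in\nn^m\mathcal N .
\]
As a module over $\CA[\![\mathbf W]\!]$, $\mathcal N$ does not depend on $m$ or on the chosen primes.

Let $\delta=\det(B_n+\mathbf W)$, and let $\delta'$ be the $(s,s)$ cofactor. The generic determinant is prime in $\O[X_{ab}]$, and it divides neither $\varpi$ nor a cofactor. The map $\O[X_{ab}]\to\CA[\![\mathbf W]\!]$ given by $B_n+\mathbf W$ is flat. Hence $\varpi^e\delta'$ is not a zero divisor modulo $\delta$. By Cramer's rule, the annihilator of $\varpi^ee_s\in\mathcal N$ is exactly $(\delta)$.

The Artin--Rees lemma now gives $\theta\in(\delta)+\nn^{m-c}$ for $m\ge c$, with $c$ independent of $m$. Setting $t=0$ gives
\[
P_{\ell_1}\cdots P_{\ell_r}\CL_n\in(\det B_n,\varpi^{m-c})\CA .
\]
The $P_{\ell_i}$ are units of $\CA$. Letting $m$ grow and using Krull's intersection theorem finishes the proof.
\end{proof}

With the matrices of Lemma \ref{border}, the norm relation and \eqref{euler} give
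\begin{equation}\label{dn}
d_{n'}\equiv d_n\prod_i\bigl(-\ell_i^{-2}[\ell_i]\bigr)\pmod I .
\end{equation}

\section{Combining the ingredients}

\subsection{Proof of Theorem \ref{A}}

We work at an arbitrary level $n$, since part (c) needs a level other than $1$. The formula
\[
\langle w,y\rangle=d_n\,w\adj(B_n)\,y=\CL_n\,wB_n^{-1}y
\]
defines a pairing $X_n\times Y_n\to R_n/(\CL_n)$. Put
\[
\bb_n(\sigma,\sigma')=\pm\langle\bx(\sigma),\by(\sigma')\rangle\in\End(\T_n)\otimes R_n/(\CL_n),
\]
with a sign to be fixed in a moment. This is a bicocycle.

Let $F_\lambda\in G(\uu)$, and put $Z=Z(F_\lambda)$. By Lemma \ref{border}, the image of $B_{n\ell}$ under \eqref{dual} has the form
\[
\begin{pmatrix}B_n+\ve B'&y+\ve y'\\ \ve x&Z+\ve Z'\end{pmatrix}.
\]
Its determinant is $\det Z\det B_n$ plus $\ve$ times
\[
\det Z\,\tr(\adj(B_n)B')+\det B_n\,\tr(\adj(Z)Z')-\tr\bigl(\adj(Z)\,x\adj(B_n)\,y\bigr).
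\]
Multiply by the image of $d_{n\ell}$, whose constant term is congruent to $-d_n$ modulo $\uu$ by \eqref{dn}. The entries of $Z$ lie in $\uu$, so $\det Z\in\uu^2$. We obtain
\[
D_n(\lambda)\equiv\tr\bigl(\adj(Z)\cdot d_n\,x\adj(B_n)\,y\bigr)\pmod{\uu^2+\CL_n\uu}.
\]
By Lemma \ref{border}(c), this is \eqref{rec} at level $n$, for a choice of sign independent of $\uu$ and $\lambda$.

Let $\bc$ be the difference of two bicocycles that satisfy these congruences. By continuity and Chebotarev's theorem, $\tr(\adj(Z(\sigma))\bc(\sigma,\sigma))$ vanishes in $\uu/(\uu^2+\CL_n\uu)$ for all $\sigma\in G(\uu)$. This module is free over $R_n/(\uu,\CL_n)$, with basis $\varpi^j,\eta$. So for good $\uu$ the reduction of $\bc$ modulo $\uu$ satisfies the hypotheses of Lemma \ref{polar}. Good ideals are arbitrarily small, so $\bc$ vanishes on $H_n\times H_n$. This proves (a).

Define $\CX_n^\an$ and $\CS_n^\an\subset\Hom(H_n,\CM_n)$ from $\bb_n$ as in the statement of (b). Let $\mathcal K_n\subset X_n$ be the annihilator of $Y_n^\circ$ under the pairing. By Lemma \ref{span}, $\mathcal K_n$ is the kernel of
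\[
\iota:X_n\to\Hom(H_n,\T_n^*/\CL_n),\qquad w\mapsto\langle w,\by(\cdot)\rangle .
\]
We have $\bb_n(h,\cdot)=\pm(1\otimes\iota)\bx(h)$, and the $\bx(h)$ span $\T_n\otimes X_n$. Hence $\CX_n^\an\cong X_n/\mathcal K_n$.

Similarly, $(1\otimes\phi)\bb_n(\cdot,h')$ is the image of $\bx$ under the element $w\mapsto\pm\phi\langle w,\by(h')\rangle$ of $\Hom_{R_n}(X_n,R_n^\vee)=X_n^\vee$. The common kernel of these functionals is $\mathcal K_n$. By Pontryagin duality,
\begin{equation}\label{San}
\CS_n^\an=(X_n/\mathcal K_n)^\vee\subset X_n^\vee\subset H^1(\Q,\CM_n).
\end{equation}

Take $n=1$. A row vector $w$ represents an element of $\mathcal K_1$ exactly when $w(B^\flat)^{-1}\mathcal Y^\flat\subset\Lambda$. Under the hypothesis of (b), $\mathcal Y^\flat$ has finite index in $\Lambda^s$, by Lemma \ref{local}(b). Since $\Lambda$ is normal, the condition says that $w(B^\flat)^{-1}$ is integral, that is, that $w$ lies in the row space of $B^\flat$. So $X/\mathcal K_1=\CX$ by Lemma \ref{local}(a). This proves (b).

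For (c), choose $\sigma\in H_1'$ that moves $p^{1/p}$. Choose also $\sigma_-\in H_1'$ with $\rho(\sigma_-)=-1$; after replacing it by its $p$-th power, it fixes $p^{1/p}$. At least one of $\sigma$ and $\sigma_-\sigma$ has trace different from $2$ modulo $\varpi$. So Chebotarev's theorem gives a prime $q\equiv1\pmod{p^t}$ such that $a_q\not\equiv2\pmod\varpi$ and $[p]$ generates $G_q$.

Frobenius at $q$ has no eigenvalue $1$ on $T/\varpi$, so the local cohomology at $q$ vanishes and $C_q\otimes^{\mathbf L}\Lambda=C_1$. Thus $\Sel=(X_q^\vee)^{G_q}$, where we regard $H^1(\Q,\CM)$ as a subgroup of $H^1(\Q,\CM_q)$. The exact sequence
\[
0\to X_q^\vee\to(R_q^\vee)^s\xrightarrow{B_q}(R_q^\vee)^s\to0
\]
shows that $X_q^\vee$ is cohomologically trivial for $G_q$. A class in $\Sel[p^t]$ is killed by $N_q$, and therefore lies in $([p]-1)X_q^\vee$. By \eqref{San}, it remains to show that $[p]-1$ kills $\mathcal K_q$.

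The map $w\mapsto w\adj(B_q)$ embeds $\mathcal K_q$ in $\Hom(Y_q/Y_q^\circ,R_q/\det B_q)$. The module $R_q/\det B_q$ has projective dimension at most one over $\Lambda$, so it has no nonzero finite submodule. The module $Y_q/Y_q^\circ$ is finitely generated over $\O$. By \eqref{defect} and \eqref{atp} with $\alpha=1$, its submodule $([p]-1)^2(Y_q/Y_q^\circ)$ is finite. It follows that $\mathcal K_q$ is a free $\O$-module of finite rank killed by $([p]-1)^2$. As $[p]$ has finite order, $[p]-1$ already kills it. \qed

\subsection{Proof of Theorem \ref{B}}

Take $n=1$ and $d=d_1$. By Lemma \ref{local}(a), $Ch_L(f)=(\det B)$, so $(\CL_f)=d\cdot Ch_L(f)$. Let $\FF_r$ be the ideal generated by the maximal minors of all the matrices $(B\mid v_1\cdots v_r)$ with $v_1,\dots,v_r\in\mathcal Y$. We first prove that
\begin{equation}\label{exact}
\Theta_i=d\,\FF_i .
\end{equation}

Let $\Delta_r(W_1,\dots,W_r)$ be the coefficient of $\ve_1\cdots\ve_r$ in $\det(B+\sum\ve_iW_i)$. It is multilinear in the matrices $W_i$. Suppose that $W_i=v_iw_i$, with columns $v_i\in\mathcal Y$ and arbitrary rows $w_i$. Then
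\[
\Delta_r=\pm\det\begin{pmatrix}B&v\\ w&0\end{pmatrix}.
\]
These determinants lie in $\FF_r$. They generate it modulo $\FF_{r-1}$, as one sees by taking the $w_i$ to be basis vectors.

Changing the zero block alters the determinant by an element of $\FF_{r-1}$. By row and column operations, the determinant therefore lies in $\FF_{r-1}$ if some $w_i$ is in the row space of $B$, or some $v_i$ is in its column space. So $\Delta_r$ induces a multilinear map
\[
\overline\Delta_r:(X\otimes Y^\circ)^r\to\FF_r/\FF_{r-1}
\]
whose values generate the target.

Let $\lambda_1,\dots,\lambda_r$ be $\uu$-split, and put $Z_i=Z(F_i)$. By Lemma \ref{border}(c), the columns of the $y_i$ lie in $\mathcal Y+\uu\Lambda^s$. Consider the image under \eqref{dual} of the matrix of Lemma \ref{border}. Its $i$-th lower pair of rows is $(F_i-1)\mathrm{pr}_i+\ve_i\varphi_i$. These rows have entries in the ideal $\mathfrak c=(\uu,\ve_1,\dots,\ve_r)$.

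Expand the determinant by choosing one of the two summands in each of the $2r$ lower rows. Since $\ve_i^2=0$, a nonzero term uses the second summand in $a\le r$ rows, which belong to distinct pairs. Expand such a term along the other $2r-a$ lower rows. It becomes a sum of products of an element of $\mathfrak c^{2r}$ with a determinant. Modulo $\mathfrak c$, that determinant is $B$ bordered by $a$ rows and by $a$ columns of the $y_i$. So it lies in $\FF_a+\mathfrak c$.

The coefficient of $\ve_1\cdots\ve_r$ lies in $\uu^r$ for an element of $\mathfrak c^{2r}$, and in $\uu^{r+1}$ for an element of $\mathfrak c^{2r+1}$. By \eqref{dn}, $d_{\ell_1\cdots\ell_r}\equiv\pm d\pmod{\mathfrak c}$. Hence
\[
D(\lambda_1,\dots,\lambda_r)\in d\,\FF_r\uu^r+\uu^{r+1},
\]
and so $\Theta_i(\uu)\subset d\,\FF_i+\uu$.

Modulo $d\,\FF_{r-1}\uu^r+\uu^{r+1}$, only the terms with $a=r$ survive. In them we may replace $\varphi_i$ by $(x_i,0,\dots,0)$. The Schur complement formula then gives
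\[
D(\lambda_1,\dots,\lambda_r)\equiv\pm d\,\Delta_r\bigl(y_1\adj(Z_1)x_1,\dots,y_r\adj(Z_r)x_r\bigr).
\]

Now let $\uu$ be good. By Chebotarev's theorem, we may take each $F_i$ as close as we wish to a prescribed element of $H\sigma_0$ or of $H\sigma_1$. Then $\adj(Z_i)$ is congruent modulo $\uu^2$ to $-\eta$ or to $-\varpi^j\Xi$, respectively. By Lemma \ref{border}(c), the ideal $\Theta_r(\uu)+d\,\FF_{r-1}$ therefore contains $d\,\overline\Delta_r(\xi_1,\dots,\xi_r)$ whenever each $\xi_i$ is one of the elements
\[
\tr\bigl(\bx(\sigma)\otimes\by(\sigma)\bigr)\ \ (\sigma\in H\sigma_0),\qquad\tr\bigl(\Xi\,\bx(\sigma)\otimes\by(\sigma)\bigr)\ \ (\sigma\in H\sigma_1).
\]
Let $J$ be the quotient of $(X\otimes Y^\circ)/\uu$ by these elements. By Lemma \ref{polar}, the bicocycle $\bx\otimes\by$ with coefficients in $J$ vanishes on $H\times H$. By Lemma \ref{span}, its values there span $\End(\T)\otimes J$. So $J=0$, and
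\[
d\,\FF_r\subset\Theta_r(\uu)+d\,\FF_{r-1}.
\]
Induction on $r$ gives $\Theta_i(\uu)=d\,\FF_i+\uu$ for good $\uu$. Since $\uu_{j,m}$ lies in the $j$-th power of the maximal ideal, \eqref{exact} follows from Krull's intersection theorem.

It remains to compute $\FF_i$. It is $\ee$ times the ideal generated by the maximal minors of the matrices $(B^\flat\mid v_1\cdots v_i)$ with all $v_a\in\mathcal Y^\flat$. By Laplace expansion these minors lie in the ideal of $(s-i)$-minors of $B^\flat$, which is $\Fitt_i(\CX)$. Taking the $v_a$ to be multiples of basis vectors by elements of $\Ann(Q)$ shows that $\FF_i\supset\ee\Ann(Q)^i\Fitt_i(\CX)$. Finally, $\mathcal Y^\flat$ contains the columns of $B^\flat$, so $\FF_i=\ee\Fitt_0(Q)$ for $i\ge s$.

If $d$ is a unit and $Q=0$, the two inclusions give \eqref{refined}. Conversely, \eqref{refined} for large $i$ says that $d\Fitt_0(Q)=\Lambda$. Under (i)--(iii), $d$ is a unit by \cite[Thm.~A]{Sk}. \qed

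\subsection{Proof of Theorem \ref{C}}

Let $f$ be the newform attached to $E$, and take $T=T_pE$. Hypothesis (irr) holds, as noted in the introduction. The description of the local Kummer images in \cite[\S2]{Gr} identifies $\CS$ with $\Sel_{p^\infty}(E/\Q_\infty)$.

In the split multiplicative case $c_T=q_E$, and $\log_pq_E\ne0$ by \cite{BDGP}. So Theorem \ref{A}(b) applies and $Q$ is finite. Moreover $\alpha\equiv a_p\pmod p$, and $c_v(T)$ is the $p$-part of $c_v(E)$ for $v\ne p$. The remaining assertions follow from Theorem \ref{B} and Lemma \ref{local}(c), since $d$ is a unit under (iii). \qed

\end{document}
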